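\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\pspace}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\po}{\mathit{po}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\addr}{\mathit{addr}}
\newcommand{\src}{\mathit{src}}
\newcommand{\co}{\mathit{co}}
\newcommand{\cf}{\mathit{cf}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\mem}[1]{\mathtt{mem}[#1]}
\newcommand{\assume}[1]{\mathtt{assume}(#1)}
\newcommand{\rl}[1]{\textup{\textsf{#1}}}

\title{A Short Proof that Robustness against Power\\ is \pspace-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A concurrent program is robust against Power if the weak memory model of this
architecture gives it no traces beyond those it has under sequential
consistency (SC). Derevenetc and Meyer showed that deciding robustness is
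\pspace-complete. They bring computations into a normal form and generate the
normal forms with a multiheaded automaton.

We give a short, self-contained proof of the same theorem. From a shortest
non-SC computation we delete either an instruction on which nothing depends or
the last propagation of a store. This leads to an SC computation that contains
one of two patterns. Conversely, either pattern yields a non-SC computation.
The patterns can be recognized with a few bits per thread, register, and
address, so the decision procedure runs the program only under SC.
\end{abstract}

\section{Introduction}

Under sequential consistency (SC)~\cite{Lamport79}, threads take turns
executing their instructions on a single shared memory. A Power processor
departs from this in two ways, which Figure~\ref{fig:programs} illustrates.
First, a store reaches the other threads individually and with arbitrary delay.
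In program MP, the store $m_2$ may reach thread~2 before $m_1$ does. Then $m_3$
reads $1$, while $m_4$ reads the stale value $0$. Second, a thread may delay an
instruction and go on with later ones. In program LB, thread~1 may delay $n_1$
until the other three instructions are done. Then both loads read $1$. Neither
outcome is possible under SC.

\begin{figure}[t]
\centering
\begin{tabular}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
   & Thread 1 & Thread 2\\ \hline
MP & $m_1\colon \mem{x}\gets 1$   & $m_3\colon r_1\gets\mem{y}$\\
   & $m_2\colon \mem{y}\gets 1$   & $m_4\colon r_2\gets\mem{x}$\\ \hline
LB & $n_1\colon r_1\gets\mem{x}$ & $n_3\colon r_2\gets\mem{y}$\\
   & $n_2\colon \mem{y}\gets 1$   & $n_4\colon \mem{x}\gets 1$
\end{tabular}
\caption{The standard tests Message Passing (MP) and Load Buffering (LB).
The addresses $x$ and $y$ are distinct and initially hold $0$.}
\label{fig:programs}
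\end{figure}

A program is \emph{robust} against Power if each of its Power computations has
the same trace as an SC computation. The trace records the instructions
executed, the store read by each load, and the order of the stores to each
address. Derevenetc and Meyer~\cite{DM14} proved that robustness is
\pspace-complete. Their upper bound starts with a normal-form theorem. A
multiheaded automaton then generates the normal forms, and its correctness takes
two inductions with more than ten invariants each. Cycles in the trace are found
by intersection with regular languages, and coherence keys are renormalized to
make the automaton finite.

Our proof needs none of these constructions. We show that MP and LB display
essentially the only two ways to lose robustness: a single access is stale, or a
single thread delays a load together with whatever must wait for it. The
opportunity for either is visible in an SC computation, and we call it an
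\emph{attack}. The main new step is to delete the \emph{last propagation of a
store} from a shortest non-SC computation. The threads do not communicate after
this step, so the deletion affects only one of them. Searching for an attack is
then a reachability problem under SC. The only external results we use are
Savitch's theorem and the \pspace-hardness of in-place acceptance.

We treat the whole model for which the theorem is proved in~\cite{DM14}, with
loops, computed addresses, speculation, and early reads. That model omits the
barriers \texttt{sync}, \texttt{lwsync}, and \texttt{isync}. Derevenetc and
Meyer remark without proof that their constructions extend to barriers. We make
no claim about this extension.

\paragraph{Related work}
The semantics originates with Sarkar et al.~\cite{Sarkar11}, and the
characterization of SC by acyclic traces with Shasha and Snir~\cite{SS88}. The
closest work is~\cite{DM14}; see also the thesis~\cite{Derevenetc15}. From there
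and from Calin et al.~\cite{Calin13} we take the idea of shortening a shortest
violation to obtain an SC trace. The cancellation lemma of~\cite{DM14} also
uses, as we do, that a store commits only after all earlier addresses and
conditions are resolved.

Burckhardt and Musuvathi~\cite{BM08} looked for violations under Total Store
Ordering (TSO) by monitoring SC computations. Bouajjani et al.\ showed that under
TSO only one thread needs to reorder~\cite{BMM11}, and they characterized
non-robustness by attacks~\cite{BDM13}. We borrow both the term and the plan.
The restriction to one reordering thread was extended to store-atomic models
in~\cite{DMS17}. Power is not store-atomic.

Our stale attacks, and the argument that finds them in
Lemma~\ref{lem:find-stale}, adapt the non-robustness witnesses of Lahav and
Margalit for fragments of C11~\cite{LM19,ML21}. Conrado et al.~\cite{CSAP26}
recently proved a \pspace\ bound for all prefix-closed models definable in Kleene
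algebra with tests. They list Power as an exception that their theorem does not
cover. Under Power, program order and reads can form a cycle, as in LB, and
then there may be no last instruction to remove. Delay attacks and
Lemma~\ref{lem:find-delay} deal with this case. To our knowledge they are new.

\section{Programming Model}

A \emph{program} consists of finitely many \emph{threads}. Each is a finite
automaton whose transitions, the \emph{instructions}, carry one of the commands
\[
r\gets\mem{E},\qquad \mem{E}\gets E',\qquad r\gets E',\qquad \assume{E'}.
\]
We call them \emph{loads}, \emph{stores}, \emph{assignments}, and
\emph{conditions}. Registers $r$ are local to a thread. The address expression
$E$ and the value expression $E'$ are built from registers, constants, and
functions over a finite domain $D\ni 0$ of values and addresses. An expression
evaluates to $\bot$, for \emph{unknown}, iff one of its registers does. As the
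bound in~\cite{DM14} also requires, $|D|$ counts towards the size of the input
and the functions can be evaluated in polynomial space.

\subsection{Power Semantics}

We restate the model of~\cite{DM14} in lighter notation. The commit of a store
and its immediate propagation to its own thread are written as one step.

\subsubsection{State space}
Each thread has a sequence of fetched instructions. We call its entries
\emph{nodes}, and load and store nodes \emph{accesses}. Each address also has an
\emph{initial store}, which belongs to no thread, is committed, and has value $0$
and key $0$. A state records
\begin{itemize}
\item the nodes, and which of them are \emph{committed};
\item a rational \emph{coherence key} $\key(s)$ for each committed store $s$;
\item for some of the loads, a store called the \emph{source} of the load;
\item for each thread $t$ and address $a$, a store $\view(t,a)$ to that address.
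\end{itemize}
Initially there are no nodes, and the views hold the initial stores.

The \emph{value} of a load is the value of its source, or $\bot$ if it has none.
The values of other nodes and the \emph{addresses} of accesses are obtained by
evaluating their expressions. Here a register stands for the value of the last
earlier node of the thread that writes it, or for $0$ if there is no such node.
We use the following arcs between nodes $e$ and $f$ of one thread:
\begin{itemize}
\item $e\to_\po f$ if $e$ was fetched before $f$ (\emph{program order});
\item $e\to_\loc f$ if $e\to_\po f$ and both access the same address;
\item $e\to_\dep f$ if, for some register in an expression of $f$, the last node
  before $f$ to write this register is $e$;
\item $e\to_\addr f$ if the latter holds for a register in the address
  expression of $f$.
\end{itemize}

\subsubsection{Transition relation}
A thread $t$ can take the following \emph{steps}.
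\begin{description}
\item[\rl{FETCH}] Append an instruction, such that the fetched instructions
  still form a path from the initial control state of $t$.
\item[\rl{LOAD}] A load with known address $a$ and no source takes $\view(t,a)$
  as its source.
\item[\rl{EARLY}] A load with known address $a$ and no source takes as its
  source the last $\po$-earlier store whose address is $a$ or unknown. This
  store must be uncommitted, and its address and value must be known.
\item[\rl{COMMIT}] Commit an uncommitted node $e$. Its value must be known, and
  non-zero if $e$ is a condition. Its $\dep$-predecessors and all $\po$-earlier
  conditions must be committed. If $e$ is an access, then $e$ and all
  $\po$-earlier accesses must have known addresses, and the $\loc$-predecessors
  of $e$ must be committed. If $e$ is a store to $a$, it receives an unused key
  greater than $\key(\view(t,a))$ and becomes $\view(t,a)$.
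\item[\rl{PROP}] A committed store to $a$ with a key greater than
  $\key(\view(t,a))$ becomes $\view(t,a)$. We say that it is \emph{propagated}
  to $t$.
\end{description}
The key of a view only grows, so \rl{PROP} never delivers a store to its own
thread. A source always has a known value. Hence, whether an address or value
is known depends only on which loads have a source. Once known, it does not
change.

\subsubsection{Final states}
Define the key of a load to be the key of its source. A state is \emph{final} if
all nodes are committed and
\begin{description}
\item[\rl{FIN}] $\key(e)\le\key(l)$ whenever $e\to_\loc l$ and $l$ is a load.
\end{description}
A \emph{computation} is a sequence of steps from the initial state to a final
state. In an \emph{SC computation}, the nodes are executed one at a time and
each store is propagated to all other threads at once. We identify an SC
computation with its sequence of nodes. In it, each load reads the last
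preceding store to its address, or the initial store if there is none.

\begin{lemma}\label{lem:coherence}
The following holds in every computation.
\begin{enumerate}
\item[(i)] If $e$ is an access of thread $t$ to address $a$, then the store that
  $e$ writes or reads has been $\view(t,a)$ by the time $e$ is committed.
\item[(ii)] If $e\to_\loc f$, then $\key(e)\le\key(f)$. The inequality is strict
  if $f$ is a store.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate unless $e$ reads by \rl{EARLY}. In that case its source is
a $\loc$-predecessor, which commits before $e$ and thereby becomes the view.
For a load $f$, part (ii) is \rl{FIN}. A store $f$ commits after $e$ and gets a
key above that of the view, which by (i) is at least $\key(e)$.
\qed
\end{proof}

\section{Robustness}

The \emph{trace} of a computation is a graph on its nodes and the initial
stores. It has the $\po$-arcs and an arc $s\to_\src l$ to each load $l$ from its
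source $s$. It also has an arc from $e$ to $s$ whenever $s$ is a store to the
address of $e$ and $\key(e)<\key(s)$. This is a $\co$-arc (coherence) if $e$ is a
store, and a $\cf$-arc (conflict) if $e$ is a load. No arc enters an initial
store. In~\cite{DM14} only consecutive nodes are joined by $\po$, which affects
neither the equality of traces nor the existence of cycles.

A program is \emph{robust} if the trace of each of its computations is the trace
of one of its SC computations. A \emph{violation} is a computation whose trace
has a cycle.

\begin{lemma}[\cite{SS88}]\label{lem:acyclic}
If the trace of a computation is acyclic, then every topological order of its
nodes is an SC computation with the same trace, addresses, and values. A program
is robust iff it has no violation.
\end{lemma}
\begin{proof}
A topological order lists the stores to each address by increasing key. By the
$\src$- and $\cf$-arcs, each load comes after its source and before the next
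store to its address. By induction along the order, executing the nodes under SC
therefore reproduces all addresses, sources, and values. In particular, all
conditions hold. For the second claim it remains to note that all arcs of an SC
computation point forward, so its trace is acyclic.
\qed
\end{proof}

\section{Attacks}

Let $\beta$ be an SC computation with last node $v$, and let $u$ be an earlier
node. Assume that $u$ and $v$ belong to different threads and access the same
address~$a$. An attack is a situation in which Power can reverse the order of $u$
and $v$ while keeping a path from $u$ to $v$.

We call $(\beta,u,v)$ a \emph{stale attack} if $u$ is a store and
\begin{description}
\item[\rl{ST-A}] the trace has a path from $u$ to a $\po$-predecessor of $v$;
\item[\rl{ST-B}] all $\loc$-predecessors of $v$ come before $u$ in $\beta$.
\end{description}

Now let $u$ be a load of thread $t$, and let $v$ be a store. We want to delay $u$
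until it can read $v$. Define the following sets of nodes of $\beta$, where paths
may be empty:
\begin{align*}
A&:=\text{the nodes reachable from $u$ along $\loc$},\\
W&:=\text{the nodes reachable from $u$ along $\dep\cup\loc$},\\
U&:=\text{the nodes reachable from $A$ along $\dep\cup\src$}.
\end{align*}
Intuitively, the nodes in $A$ will read $v$. Until then, the nodes in $W$ wait to
be committed and the nodes in $U$ have unknown values. We call $(\beta,u,v)$ a
\emph{delay attack} if
\begin{description}
\item[\rl{DL-A}] there is a path from $u$ to $v$ along $\po\cup\src$;
\item[\rl{DL-B}] $A$ contains no store, $W$ contains no condition, and no
  $\addr$-arc starts in~$U$;
\item[\rl{DL-C}] if a load comes after a store in $W$ to the same address, then
  the load belongs to $t$ iff its source does.
\end{description}

\begin{example}\label{ex:attacks}
Program MP has the stale attack $(m_1m_2m_3m_4,m_1,m_4)$. Program LB has the
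delay attack $(n_1n_2n_3n_4,n_1,n_4)$, with $A=W=U=\{n_1\}$. If $n_2$ stored
$r_1$ instead of $1$, it would be in $W$, and $n_3$ would break \rl{DL-C}.
\end{example}

\begin{theorem}\label{thm:attacks}
A program is robust iff it has neither a stale attack nor a delay attack.
\end{theorem}
By Lemma~\ref{lem:acyclic}, it suffices to extract an attack from a violation and
to turn an attack into a violation.

\subsection{From Violations to Attacks}

Fix a violation $\sigma$ with the fewest steps. Call a node \emph{maximal} if no
$\po$- or $\src$-arc leaves it. We will delete steps from $\sigma$, which may
lower the keys of views. Note that no rule is disabled by a view having a lower
key.

\begin{lemma}\label{lem:find-stale}
If $\sigma$ has a maximal node $v$, then the program has a stale attack.
\end{lemma}
\begin{proof}
Delete all steps that concern $v$, including its propagations. Since $v$ is last
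in its thread and no load reads it, the other steps stay enabled and the other
loads keep their sources. We obtain a shorter computation $\sigma'$ whose trace
is that of $\sigma$ without $v$. This trace is acyclic by the choice of $\sigma$.

A simple cycle of $\sigma$ thus has the form $e\to v\to u\to^* e$. As $v$ is
maximal, $v\to u$ is a $\co$- or $\cf$-arc. So $u$ is a store to the address $a$
of $v$, and $\key(v)<\key(u)$. Consequently,
\begin{equation}\label{eq:shortcut}
\text{every access to $a$ with key at most $\key(v)$ has an arc to $u$.}
\end{equation}
If $e\to v$ were a $\src$-, $\co$-, or $\cf$-arc, then \eqref{eq:shortcut} would
apply to $e$ and give a cycle avoiding $v$. Hence $e\to_\po v$.

Let $\beta$ be a topological order of the trace of $\sigma'$, followed by $v$. By
Lemma~\ref{lem:acyclic}, this is an SC computation in which $v$ again has address
$a$. The path $u\to^* e$ gives \rl{ST-A}. By Lemma~\ref{lem:coherence}(ii), all
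$\loc$-predecessors of $v$ fall under \eqref{eq:shortcut}, which gives \rl{ST-B}.
In particular $u$ is not one of them, so $u$ and $v$ are in different threads.
\qed
\end{proof}

\begin{lemma}\label{lem:find-delay}
If $\sigma$ has no maximal node, then the program has a delay attack.
\end{lemma}
\begin{proof}
Every node has an outgoing arc in $\po\cup\src$, so these arcs contain a cycle.
Moreover, the last node of each non-empty thread is a store that some load reads.
By Lemma~\ref{lem:coherence}(ii), the load is in another thread, so the store is
propagated. Let $S$ be the state just before the last \rl{PROP} step of $\sigma$.
In $S$, the last nodes of all threads are committed stores. By \rl{COMMIT},
\begin{equation}\label{eq:settled}
\text{in $S$, all addresses are known and all conditions are committed.}
\end{equation}

\emph{Deleting the last propagation.}
Say this step replaces $v_0$ by $v$ as $\view(t,a)$. Then $v$ is not in $t$. Call
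the loads of $t$ that read $v$ \emph{redirected}. They have no source in $S$. Let
$\sigma'$ be $\sigma$ without this step. In $\sigma'$ the redirected loads read
$v_0$, and all other loads keep their sources. Values computed after $S$ may
change, but they become known at the same steps, and by \eqref{eq:settled} no
address or condition is affected. So all steps stay enabled. By
Lemma~\ref{lem:coherence}(i), no access of $t$ to $a$ has a key strictly between
$\key(v_0)$ and $\key(v)$ in $\sigma$. Those with key $\key(v)$ are exactly the
redirected loads, so lowering their keys to $\key(v_0)$ preserves \rl{FIN}. Thus
$\sigma'$ is a shorter computation, and its trace is acyclic.

\emph{Proof of \rl{DL-A}.}
A simple cycle of $\sigma$ along $\po\cup\src$ must use an arc that $\sigma'$
lacks. This is an arc $v\to_\src u$ with $u$ redirected. The rest of the cycle
uses no arc out of $v$, so it is a path from $u$ to $v$ in $\sigma'$. Let $\beta$
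be a topological order of the trace of $\sigma'$, cut off after $v$. It is an SC
computation by Lemma~\ref{lem:acyclic}, and it contains this path.

\emph{Proof of \rl{DL-B}.}
Let $e\in A$. In $\sigma$ we have $\key(e)\ge\key(u)=\key(v)$ by
Lemma~\ref{lem:coherence}(ii). In $\sigma'$ we have $\key(e)<\key(v)$, because
$e$ precedes $v$ in $\beta$. So $e$ is a redirected load. Hence $A$ contains no
store, and in $S$ its members are uncommitted and have unknown values.

Being uncommitted in $S$ is inherited along $\dep\cup\loc$, by \rl{COMMIT}. So
all of $W$ is uncommitted in $S$, and by \eqref{eq:settled} it contains no
condition. Also by \eqref{eq:settled}, no $\addr$-arc leaves a node whose value
is unknown in $S$. Its $\dep$-arcs therefore lead into value expressions, and
having an unknown value in $S$ is inherited along $\dep\cup\src$. So all of $U$
has unknown values in $S$, and no $\addr$-arc starts in $U$.

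\emph{Proof of \rl{DL-C}.}
Let $s\in W$ be a store to $b$, and let $l$ be a later load from $b$ in $\beta$.
Its source $s'$ satisfies $\key(s')\ge\key(s)$. Suppose that exactly one of $l$
and $s'$ is in $t$. Then $\sigma'$ propagates $s'$ to the thread of $l$, and it
does so before reaching $S$. So before $S$, the store $s'$ was committed by $t$
or propagated to $t$. Either way, $\key(\view(t,b))\ge\key(s')$ in $S$. But $t$
commits $s$ after $S$, which gives $\key(s)>\key(s')$, a contradiction.
\qed
\end{proof}

\subsection{From Attacks to Violations}

We execute $\beta$ again from left to right, but propagate stores only on demand.
To \emph{serve} a load is to propagate its source in $\beta$ to its thread,
unless this store is in the view already, and then to apply \rl{LOAD}. To
\emph{replay} a node is to fetch it, serve it if it is a load, and commit it. A
store gets its position in $\beta$, counted from $1$, as its key. The store to be
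committed or propagated is always the latest one to its address so far. Hence the
requirements on keys in \rl{COMMIT} and \rl{PROP} are met.

\begin{lemma}\label{lem:use-stale}
A program with a stale attack $(\beta,u,v)$ has a violation.
\end{lemma}
\begin{proof}
Replay all nodes before $v$, and let $t$ be the thread of $v$. Now $\view(t,a)$
is the initial store, or was written or read by a $\loc$-predecessor of $v$. By
\rl{ST-B}, $\key(\view(t,a))<\key(u)$. Fetch $v$. If it is a store, commit it
with an unused key between these two. If it is a load, apply \rl{LOAD} and commit
it. This respects \rl{FIN}, since the key of the view has only grown. In both
cases $\key(v)<\key(u)$, so the trace has an arc $v\to u$. With \rl{ST-A} we
obtain a cycle.
\qed
\end{proof}

\begin{lemma}\label{lem:use-delay}
A program with a delay attack $(\beta,u,v)$ has a violation.
\end{lemma}
\begin{proof}
All of $W$ lies in the thread $t$ of $u$, and the accesses to $a$ in $W$ are the
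loads in $A$. By \rl{DL-C}, a load that reads a store in $W$ is in $t$, and is
thus a $\loc$-successor of that store. So $W$ is closed under $\src$, and
$A\subseteq U\subseteq W$.

\emph{Phase 1.}
Go through $\beta$. Replay the nodes outside $W$. Fetch the nodes in $W$ without
committing them. Give each load in $W\setminus U$ its source in $\beta$: by
\rl{EARLY} if this source is in $W$, and by serving the load otherwise.

We check by induction that these steps are enabled, that each access gets its
address in $\beta$, and that each node outside $U$ gets its value in $\beta$.
Addresses are right because no $\addr$-arc starts in $U$. Values outside $U$ are
right because $U$ is closed under $\dep\cup\src$. Consider a load outside $U$. If
its source is outside $W$, that store is committed and the load can be served.
Otherwise the source is in $W\setminus U$. It is then uncommitted, has a known
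value, and is the last store of $t$ to this address so far. As all addresses are
known, \rl{EARLY} applies. Finally, a node outside $W$ can commit, because its
$\dep$- and $\loc$-predecessors and all conditions are outside $W$ as well.

\emph{Phase 2.}
The store $v$ is now committed and has the largest key. Propagate it to $t$. Then
go through $W$ in program order and commit each node, first applying \rl{LOAD} if
it is a load in $U$. Stores again get their positions as keys.

When a node has its turn, all its $\po$-predecessors are committed, and it is not
a condition. So we only have to check the key of a store $s\in W$, say to $b$.
Since $b\ne a$, the store $\view(t,b)$ is initial, was committed by $t$, or was
propagated from another thread to serve a load of $t$. In the second case it
precedes $s$ in $\beta$, because the $\loc$-successors of $s$ are in $W$ and have
not had their turn. In the third case the load precedes $s$ by \rl{DL-C}, and so
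does its source. Thus $\key(\view(t,b))<\key(s)$, as required.

\emph{The result is a violation.}
The loads in $A$ read $v$, as $W$ has no store to $a$. Consider a load in
$U\setminus A$. Every $\dep$-arc into a load is an $\addr$-arc, so by \rl{DL-B}
its source in $\beta$ is in $U\subseteq W$. This source is the store to its
address that Phase~2 has committed most recently, and the load reads it again.

Altogether, addresses, store order, and sources are as in $\beta$, except that
the loads in $A$ read $v$. Their key is now the largest one and $A$ is closed
under $\loc$, so \rl{FIN} holds. Take the path of \rl{DL-A} and its last node $e$
in $t$. Then $e=u$ or $u\to_\po e$. The part of the path after $e$ enters no node
of $A$, so it is still present. The arc $v\to_\src u$ closes a cycle.
\qed
\end{proof}

Lemmas~\ref{lem:find-stale}--\ref{lem:use-delay} establish
Theorem~\ref{thm:attacks}.

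\section{From Attacks to Reachability}

It remains to recognize an attack while running the program under SC.

\begin{lemma}\label{lem:detect}
The existence of an attack is decidable in nondeterministic polynomial space.
\end{lemma}
\begin{proof}
Guess the kind of attack. Then guess $\beta$ node by node, keeping only the
current control states, register values, and memory contents. Guess which node is
$u$, and remember its thread and its address $a$. Accept on reaching a node $v$
that completes an attack. The requirements are checked as follows.

All arcs of $\beta$ point forward, so the path in \rl{ST-A} or \rl{DL-A} can be
guessed along with $\beta$. Remember the thread, kind, and address of its current
end $e$, and whether a store to this address has occurred since $e$. This
determines the arcs from $e$ to a new node $f$. There is a $\po$-arc iff the
threads agree. There is a $\co$- or $\cf$-arc iff $f$ stores to the address of
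$e$. There is a $\src$-arc iff $e$ is a store that has not been overwritten and
$f$ loads from its address.

For \rl{ST-B}, remember which threads have accessed $a$ since $u$.

For \rl{DL-B} and \rl{DL-C}, let $t$ be the thread of $u$. The set $A$ consists
of the accesses of $t$ to $a$ from $u$ on. Keep the following bits:
\begin{itemize}
\item for each register of each thread, whether its last writer is in $W$, and
  whether it is in $U$;
\item for each address, whether $W$ contains an access to it so far, and whether
  $W$ contains a store to it so far;
\item for each address, whether the last store to it is in $t$, and whether it is
  in $U$.
\end{itemize}
These bits tell whether a new node is in $W$, whether it is in $U$, and whether
it breaks \rl{DL-B} or \rl{DL-C}. If it does, reject. Otherwise update the bits
and continue.
\qed
\end{proof}

\begin{theorem}[\cite{DM14}]
Deciding whether a program is robust against Power is \pspace-complete.
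\end{theorem}
\begin{proof}
By Savitch's theorem~\cite{Savitch70}, nondeterministic polynomial space equals
\pspace, which is closed under complement. So Theorem~\ref{thm:attacks} and
Lemma~\ref{lem:detect} give the upper bound.

For the lower bound we place a violation behind a reachability question, as
in~\cite{BMM11,DM14}. It is \pspace-hard to decide whether a deterministic Turing
machine $M$ accepts a word $w$ without leaving the cells that hold
$w$~\cite{Papadimitriou94}. Take program MP over $D=\{0,1\}$ with $x=0$ and
$y=1$, and prefix thread~1 with a simulation of $M$. The control state holds the
state and head position of $M$. There is a register $r_{i,c}$ for each cell $i$
and tape symbol $c$, and the thread begins by setting each $r_{i,w_i}$ to $1$. A
move that stays within the cells and replaces $c$ by $c'$ in cell $i$ becomes
\[
\assume{r_{i,c}};\quad r_{i,c}\gets 0;\quad r_{i,c'}\gets 1.
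\]
From the accepting states of $M$, the thread continues with $m_1$ and $m_2$. This
program can be built in polynomial time.

Thread~1 has no loads, and a computation commits every fetched condition. So in
each computation the thread follows the run of $M$. If $M$ does not accept $w$ in
place, no computation contains a store node. All arcs between nodes are then
$\po$-arcs, and the program is robust. If $M$ does accept, the simulation
followed by $m_1m_2m_3m_4$ gives a stale attack as in Example~\ref{ex:attacks},
and the program is not robust. Hence non-robustness is \pspace-hard, and so is
its complement.
\qed
\end{proof}

\end{document}
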